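\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\tfg}{\tau_{\rm fg}}

\title{Which ideals are test ideals?}
\author{Claude}
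\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13A35; Secondary: 14B05}

\begin{document}

\begin{abstract}
Musta\c t\u a and Yoshida showed that every ideal in an $F$-finite
regular local ring is a generalized test ideal, and recorded a question
of Takagi on the strongly $F$-regular case. We give a positive answer
for all excellent strongly $F$-regular rings, without assuming that the
ring is local, $F$-finite or $\bbQ$-Gorenstein. We then determine the
test ideals of an arbitrary $F$-finite reduced ring. Finally, we show
that a proper ideal in an $F$-finite regular local ring occurs as a test
ideal at the $F$-pure threshold if and only if it contains the equation
of an $F$-pure hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

The generalized test ideals $\tau(\fra^t)$ of Hara and Yoshida \cite{HY}
play in characteristic $p>0$ the role that multiplier ideals play in
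characteristic zero. As individual ideals, however, the two are quite
unlike. A multiplier ideal is integrally closed, and its syzygies are
constrained \cite{LL}. On the other hand, Musta\c t\u a and Yoshida
proved in \cite{MY} that if $R$ is free of finite rank over $R^p$, then
each ideal of $R$ has the form $\tau(f^c)$. They also treated polynomial
rings over arbitrary fields, and showed that an $\frm$-primary ideal is
the test ideal of an $\frm$-primary ideal. They left open the problem of
describing the test ideals of a singular ring, and in particular
Takagi's question whether their theorem holds in strongly $F$-regular
rings \cite[Question~3.7]{MY}.

Our first result answers this question for all excellent rings, which is
the setting in which test ideals are defined in \cite{MY}. We write
$\tau$ for the big test ideal and $\tfg$ for the finitistic one used
there (see \S2).

\begin{thm}\label{thm1}
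Let $I$ be an ideal in an excellent strongly $F$-regular ring $R$ of
characteristic $p>0$.
\begin{enumerate}
\item[1)] For every $e\gg0$ there is $f\in R$ with
$I=\tau(f^{1/p^e})=\tfg(f^{1/p^e})$.
\item[2)] There are an ideal $\frb$ with $\sqrt{\frb}=\sqrt I$ and a
number $t>0$ such that $I=\tau(\frb^t)=\tfg(\frb^t)$.
\end{enumerate}
\end{thm}

Strong $F$-regularity cannot be weakened here, since it follows from an
equality $R=\tau(\fra^t)$. For $F$-finite local rings, 1) needs little
more than the argument in \cite{MY} and the growth of the free rank of
$F^e_*R$ \cite{AL}. In general $F^e_*R$ is not finitely generated, and
we construct pure free submodules of it instead, using a theorem of
Hochster and Yao \cite{HoY}. In particular, the theorem covers every
excellent regular ring.

We next consider arbitrary singularities. Let $R$ be $F$-finite and
reduced, let $\CC_e=\Hom_R(F^e_*R,R)$, and fix a test element $d$. For
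an ideal $I$ we put
\[
I^{\langle e\rangle}=\{h\in R\mid \CC_e(h)\subseteq I\},\qquad
I^{\flat}=\sum_{e\geq0}\CC_e\big(d\,I^{\langle e\rangle}\big).
\]
By a \emph{test ideal} we mean an ideal of the form $\tau(\fra^t)$.

\begin{thm}\label{thm2}
Let $I$ be an ideal in an $F$-finite reduced ring $R$.
\begin{enumerate}
\item[1)] The ideal $I^\flat$ is the largest test ideal contained in
$I$, and it equals $\tau(f^{1/p^e})$ for some $f\in R$ and $e\geq1$. In
particular, $I$ is a test ideal if and only if $I=I^\flat$.
\item[2)] If $R$ is Gorenstein, or normal and $\bbQ$-Gorenstein, then
$I^\flat$ is the tight interior $I_*$ of Epstein and Schwede \cite{ES}.
\end{enumerate}
\end{thm}

It follows that every test ideal is the test ideal of a principal ideal
of the same ring, and that sums of test ideals are test ideals. In a
local ring as in 2), the test ideals are exactly the ideals whose
annihilator in the injective hull of the residue field is tightly
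closed.

The closest result we know is the recent theorem of Ajit \cite{Aj} that
the test ideal of a Cartier algebra is the test ideal of a single map.
In a normal $F$-finite domain it allows one to write $I_*$ as
$\tau(R,\Delta)$ for a boundary $\Delta$, and in the local
$\bbQ$-Gorenstein case this gives another proof that $I_*$ is a test
ideal (see Remark~\ref{ajit}). In general the two problems have
different answers: Example~\ref{segre} gives a normal ring in which
$I^\flat\neq I_*$.

Our last result concerns the first nontrivial test ideal. An example in
\cite[\S4]{MY} shows that $\tau(f^{\fpt(f)})$ need not be radical, and
this ideal is computed for diagonal hypersurfaces in \cite{Her}. We
determine exactly which ideals occur.

\begin{thm}\label{thm3}
Let $(R,\frm)$ be an $F$-finite regular local ring. For a nonzero ideal
$I\subseteq\frm$, the following are equivalent:
\begin{enumerate}
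\item[i)] $I=\tau(f^{\fpt(f)})$ for some nonzero $f\in\frm$.
\item[ii)] $I=\tau(\fra^{\fpt(\fra)})$ for some nonzero ideal
$\fra\subseteq\frm$.
\item[iii)] $I^{p-1}\not\subseteq\frm^{[p]}$.
\item[iv)] There is a nonzero $z\in I$ such that $R/(z)$ is $F$-pure.
\end{enumerate}
\end{thm}

All three proofs start from the idea in \cite[Proposition~3.2]{MY} of
encoding generators $z_i$ of an ideal in one element $\sum z_i^{q}g_i$.
A related device, with new variables as coefficients, appears in
\cite[\S5]{HTW}.

We fix notation and state the results that we quote in \S2.
Theorems~\ref{thm1} and \ref{thm2} are proved in \S3 and \S4. In \S5 we
compare test ideals with tight interiors, and \S6 contains the proof of
Theorem~\ref{thm3}.

\section{Preliminaries}

All rings are Noetherian, reduced and of characteristic $p>0$. We write
$R^\circ$ for the set of nonzerodivisors, and $F^e_*R$ for $R$ viewed as
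an $R$-module via the $e$-th iterate of Frobenius. Unless stated
otherwise, $q=p^e$.

\begin{defn}\label{deftau}
Let $\fra$ be an ideal, $t>0$, and $M$ an $R$-module. An element
$\eta\in M$ lies in $0^{*\fra^t}_M$ if there is $c\in R^\circ$ such
that, for all $e\gg0$,
\[
\eta\otimes cr=0\ \text{ in }M\otimes_RF^e_*R\quad\text{for every }
r\in\fra^{\lceil tq\rceil}.
\]
We put $\tau(\fra^t)=\bigcap_M\Ann_R(0^{*\fra^t}_M)$, where $M$ runs
over all $R$-modules. Restricting to the modules $M=R/J$ gives the ideal
$\tfg(\fra^t)\supseteq\tau(\fra^t)$. For $\fra=R$ we write $0^*_M$ and
$\tau(R)$.
\end{defn}

It is customary to assume that $\fra$ meets $R^\circ$. We do not, so
that ideals of height zero are included in our statements.

The ring $R$ is \emph{strongly $F$-regular} if $\tau(R)=R$.
Equivalently, for every prime $P$ and every $c\in(R_P)^\circ$, the map
$R_P\to F^e_*R_P$ taking $1$ to $c$ is pure for some $e\geq1$ (see
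\cite[\S3]{Has}). Such a ring is $F$-pure and is a finite product of
normal domains. If it is excellent, then it is Cohen--Macaulay
\cite{HH}. We will use the following two results.

\begin{thm}[{\cite[Theorems~7.10 and 7.11]{HoY}}]\label{hochsteryao}
Let $S$ be an excellent Cohen--Macaulay ring, and let $c\in S$.
\begin{enumerate}
\item[1)] For every $e\geq1$, the set of primes at which the map
$S\to F^e_*S$, $1\mapsto c$, is pure is open.
\item[2)] If $S$ is strongly $F$-regular and $c\in S^\circ$, then this
map is pure for all $e\gg0$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{Ho}]\label{approx}
If $\frm$ is a maximal ideal in an excellent reduced ring $R$, then
every power of $\frm$ contains an $\frm$-primary ideal $J$ such that
$R/J$ is Gorenstein.
\end{thm}

\bigskip

Suppose now that $R$ is $F$-finite. We view $\CC_e=\Hom_R(F^e_*R,R)$ as
the set of additive maps $\phi\colon R\to R$ with
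$\phi(a^qr)=a\phi(r)$. For an element or an ideal $J$ of $R$, we denote
by $\CC_e(J)$ the ideal generated by the images of $J$ under these maps.
If $\phi\in\CC_{e+k}$, then $s\mapsto\phi(s^{p^k})$ belongs to $\CC_e$.
Therefore
\begin{equation}\label{root}
\CC_{e+k}(h^{p^k})\subseteq\CC_e(h)\quad\text{for every }h\in R.
\end{equation}

In this paper, a \emph{test element} is an element $d\in R^\circ$ such
that for every $b\in R^\circ$ and all $e\gg0$ there is $\theta\in\CC_e$
with $\theta(b)=d$. If $c\in R^\circ$ and $R_c$ is regular, then $c^N$
is a test element for $N\gg0$. Indeed, \cite[Lemma~1.8]{HY} gives such a
map $\theta$ for one value of $e$. Since $R_c$ is $F$-split, for
$N\gg0$ there is $\sigma\in\CC_1$ with $\sigma(c^N)=c^N$, and the maps
$\sigma^k\theta$ take care of all larger values. Test elements are
preserved by localization and by multiplication with elements of
$R^\circ$. For every test element $d$ we have
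\begin{equation}\label{formula}
\tau(\fra^t)=\sum_{e\geq0}\CC_e\big(d\,\fra^{\lceil tp^e\rceil}\big)
\end{equation}
(see \cite[Lemma~2.1]{HT} and \cite[\S3]{BSTZ}).

\begin{lem}\label{basic}
Let $R$ be $F$-finite.
\begin{enumerate}
\item[1)] If $b\in R^\circ$, then
$\tau(\fra^t)\subseteq\CC_e(b\,\fra^{\lceil tp^e\rceil})$ for all
$e\gg0$.
\item[2)] For all $f\in R$ and $e\geq0$, we have
$\CC_e(df)\subseteq\tau(f^{1/p^e})\subseteq\CC_e(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $\tau(\fra^t)$ has finitely many generators of the form
$\phi(dr)$, with $\phi\in\CC_i$ and $r\in\fra^{\lceil tp^i\rceil}$. For
$k\gg0$, choose $\theta\in\CC_k$ with $\theta(b)=d$. Then
$\phi(dr)=\phi\theta(br^{p^k})$ and
$r^{p^k}\in\fra^{\lceil tp^{i+k}\rceil}$, which gives 1). The first
inclusion in 2) follows from \eqref{formula}. The second follows from 1)
with $b=1$, together with \eqref{root}.
\end{proof}

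The \emph{tight interior} $I_*$ of an ideal $I$ is generated by the
elements $\psi(d)$, where $e\geq0$ and $\psi\in\CC_e$ satisfies
$\psi(R)\subseteq I$. It does not depend on the test element $d$, it
commutes with localization, and $(I_*)_*=I_*$ (see \cite[\S2]{ES}).

\bigskip

Finally, let $(R,\frm)$ be an $F$-finite regular local ring and
$0\neq\fra\subseteq\frm$. The $F$-pure threshold $\fpt(\fra)$ is the
least $t$ with $\tau(\fra^t)\neq R$. By \cite{BMS}, we have
$\fra^{\lceil tq\rceil}\subseteq\tau(\fra^t)^{[q]}$ for all $t$ and $q$,
and
\begin{equation}\label{fpt}
\fpt(\fra)=\lim_{q\to\infty}\frac{\nu_\fra(q)}{q},\qquad
\nu_\fra(q)=\max\{r\mid\fra^r\not\subseteq\frm^{[q]}\}.
\end{equation}

\section{Any ideal in an excellent strongly $F$-regular ring is a test
ideal}

In this section we do not assume that $R$ is $F$-finite. The following
notion replaces the basis of $R$ over $R^q$ used in \cite{MY}.

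\begin{defn}
A sequence $g=(g_1,\ldots,g_n)$ in $R$ is \emph{$e$-pure} if the
$R$-linear map
\[
R^n\to F^e_*R,\qquad (a_1,\ldots,a_n)\mapsto\sum_i a_i^{q}g_i,
\]
is pure. It is $e$-pure \emph{at} a prime $P$ if it is $e$-pure in
$R_P$.
\end{defn}

A sequence is $e$-pure if and only if it is so at every maximal ideal.
The two steps in the proof of Theorem~\ref{thm1} are as follows.

\begin{prop}\label{precise}
Let $I=(z_1,\ldots,z_n)$ be a nonzero ideal in an excellent strongly
$F$-regular domain $R$. If $(g_1,\ldots,g_n)$ is $e$-pure and
$f=\sum_iz_i^qg_i$, then
\[
\tau(f^{1/q})=\tfg(f^{1/q})=I.
\]
Moreover, if $q'=p^{e'}$ with $e'\gg0$, and if we put
\[
t=\frac1q+\frac1{qq'},\qquad\frb=(f)+I^{nqq'},
\]
then $\tau(\frb^t)=\tfg(\frb^t)=I$.
\end{prop}

\begin{prop}\label{exist}
Let $R$ be an excellent strongly $F$-regular domain that is not a field.
For every $n\geq1$, there is a sequence of length $n$ in $R$ that is
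$e$-pure for all $e\gg0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Test ideals are computed separately on the factors of a product of
rings, and the propositions allow us to use the same $e$ and $e'$ on all
factors. Thus we may assume that $R$ is a domain. If $I=0$ or $I=R$,
take $f=0$ or $f=1$, respectively, and $\frb=I$. Otherwise $R$ is not a
field, and both propositions apply. Since
$I^{nqq'}\subseteq\frb\subseteq I$, we have $\sqrt\frb=\sqrt I$.
\end{proof}

The choice of $\frb$ in Proposition~\ref{precise} is modeled on
\cite[Proposition~3.3]{MY}.

\begin{proof}[Proof of Proposition~\ref{precise}]
Pure maps are injective, so $f\neq0$. By Theorem~\ref{hochsteryao}, the
element $f$ is $e'$-pure for $e'\gg0$. We first show that for every
$R$-module $M$,
\begin{equation}\label{closure}
0^{*f^{1/q}}_M=0^{*\frb^t}_M=(0:_MI).
\end{equation}
Let $Q=p^k$ be divisible by $qq'$. We have $f^{Q/q}\in I^{[Q]}$ and
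\[
\frb^{tQ}\subseteq(f^{Q/q})+I^{nQ}\subseteq I^{[Q]}.
\]
If $I\eta=0$, then $\eta\otimes r=0$ in $M\otimes F^k_*R$ for all
$r\in I^{[Q]}$. Hence $(0:_MI)$ is contained in the other two modules in
\eqref{closure}.

Conversely, suppose that $\eta$ lies in either of them. Since $f^{tQ}$
belongs to both $(f^{Q/q})$ and $\frb^{tQ}$, there is $c\neq0$ with
$\eta\otimes cf^{tQ}=0$ in $M\otimes F^k_*R$ for all $k\gg0$. Consider
the maps
\[
R^n\longrightarrow F^e_*R\longrightarrow F^{e+e'}_*R
\longrightarrow F^k_*R
\]
given by $a\mapsto\sum a_i^qg_i$, by $r\mapsto fr^{q'}$, and by
$r\mapsto cr^{Q/qq'}$. The first is pure by hypothesis. Restriction of
scalars preserves purity, so the second is pure by the choice of $e'$,
and the third is pure for $k\gg0$ by Theorem~\ref{hochsteryao}. The
composition takes $(z_1,\ldots,z_n)$ to $cf^{tQ}$. Therefore
$\eta\otimes(z_1,\ldots,z_n)=0$ in $M\otimes R^n$, that is, $I\eta=0$.
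This proves \eqref{closure}.

It follows that all four test ideals contain $I$ and are contained in
$\bigcap_J\big(J:(J:I)\big)$, where $J$ runs over the ideals of $R$. If
$w\notin I$, then $w\notin I+\frm^N$ for some maximal ideal $\frm$ and
some $N$. Choose $J\subseteq\frm^N$ as in Theorem~\ref{approx}. Duality
in the Artinian Gorenstein ring $R/J$ gives $J:(J:I)=I+J$, and this
ideal does not contain $w$. Thus the intersection equals $I$.
\end{proof}

To prove Proposition~\ref{exist} we need a local criterion for purity.
Let $(R,\frm)$ be local, let $E$ be the injective hull of its residue
field, and let $u$ generate the socle of $E$. Put
\[
W_e=W_e(R)=\{r\in R\mid u\otimes r=0\text{ in }E\otimes_RF^e_*R\}.
\]
This is an ideal containing $\frm^{[q]}$. We call $a\in R^n$
\emph{unimodular} if some $a_i$ is a unit.

\begin{lem}\label{local}
Let $(R,\frm)$ be a local ring.
\begin{enumerate}
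\item[1)] The sequence $g$ is $e$-pure if and only if
$\sum_ia_i^qg_i\notin W_e$ for every unimodular $a$.
\item[2)] If $R$ is $F$-pure and $r\notin W_e$, then $r\notin W_{e+1}$
and $r^p\notin W_{e+1}$. In particular, an $e$-pure sequence is also
$(e+1)$-pure.
\item[3)] If $x\in\frm$ and $x^n\notin W_e$, then $(1,x,\ldots,x^n)$ is
$e$-pure.
\end{enumerate}
\end{lem}

\begin{proof}
A map $R^n\to M$ is pure as soon as $E^n\to E\otimes M$ is injective.
Indeed, applying $\Hom(-,E)$ then shows that
$\Hom(M,\widehat R)\to\Hom(R^n,\widehat R)$ is surjective, so the pure
map $R^n\to\widehat R^n$ factors through $M$. Injectivity can be checked
on the socle of $E^n$, whose nonzero elements are the $(a_iu)_i$ with
$a$ unimodular. This proves 1).

By 1), we have $r\notin W_e$ if and only if $1\mapsto r$ defines a pure
map $R\to F^e_*R$. The two ways of composing this map with Frobenius
give the first assertion in 2). The second follows, since
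$\sum a_i^{pq}g_i=\sum(a_i^p)^qg_i$.

For 3), let $(a_0,\ldots,a_n)$ be unimodular, and let $j$ be the least
index such that $a_j$ is a unit. Modulo $\frm^{[q]}$, the sum
$\sum a_i^qx^i$ is a unit times $x^j$. It is therefore not in $W_e$.
\end{proof}

\begin{lem}\label{open}
If $R$ is excellent and Cohen--Macaulay and $e\geq1$, then the set of
primes at which a sequence $g=(g_1,\ldots,g_n)$ is $e$-pure is open.
\end{lem}

\begin{proof}
Let $S_j=R[T_1/T_j,\ldots,T_n/T_j]$ be the coordinate rings of the
standard charts of $\bbP^{n-1}_R$, and put $c_j=\sum_i(T_i/T_j)^qg_i$.
On the overlaps, the $c_j$ differ by units. Hence the points at which
they are not $e$-pure form a well-defined subset
$Z\subseteq\bbP^{n-1}_R$, which is closed by
Theorem~\ref{hochsteryao}. As $\bbP^{n-1}_R$ is proper over $R$, it is
enough to show that $g$ is $e$-pure at $P$ if and only if no point of
$Z$ lies over $P$. For this we may assume that $R$ is local with maximal
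ideal $P$.

Suppose that $g$ is $e$-pure, and let $S=S_j$. The map $1\mapsto c_j$ is
the composition
\[
S\longrightarrow S^n\longrightarrow S\otimes_RF^e_*R\longrightarrow
F^e_*S,
\]
where the first map takes $1$ to $(T_i/T_j)_i$. The first map splits,
and the second is pure by base change. The third splits, since the
monomials with all exponents $<q$ form a basis of $F^e_*S$ over
$S\otimes_RF^e_*R$. Thus $Z$ is empty.

If $g$ is not $e$-pure, then there are an index $j$ and $a\in R^n$ with
$a_j=1$ such that $c:=\sum a_i^qg_i\in W_e(R)$. Let $S'$ be the
localization of $S_j$ at the maximal ideal generated by $P$ and the
elements $T_i/T_j-a_i$. If $c$ were $e$-pure in $S'$, then the
composition $R\to S'\to F^e_*S'$, $1\mapsto c$, would be pure, as $S'$
is faithfully flat over $R$. This is impossible, because it factors
through $R\to F^e_*R$, $1\mapsto c$. Hence $c\in W_e(S')$. We also have
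$c_j-c=\sum_i(T_i/T_j-a_i)^qg_i\in W_e(S')$. Therefore
$c_j\in W_e(S')$, and we have found a point of $Z$ over $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
Every maximal ideal $\frm$ contains a nonzero element $x$, and by strong
$F$-regularity $x^n\notin W_e(R_\frm)$ for some $e\geq1$. By
Lemmas~\ref{local} and \ref{open}, the sequence $(1,x,\ldots,x^n)$ is
$e$-pure in a neighborhood of $\frm$. Since $\Spec R$ is quasi-compact,
we obtain $y_1,\ldots,y_r$ generating the unit ideal, elements
$x_1,\ldots,x_r$, and one exponent $e_0\geq1$, such that
$(1,x_l,\ldots,x_l^n)$ is $e_0$-pure at every prime not containing
$y_l$.

We glue these sequences by placing them at different Frobenius levels.
Put $\rho=p^{e_0}$ and $q=\rho^r$, and define
\[
g_i=\sum_{l=1}^r y_l^{q}\,x_l^{i\rho^{l-1}}\qquad(1\leq i\leq n).
\]
By Lemma~\ref{local}, it is enough to show that $g$ is $re_0$-pure at
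every maximal ideal $\frm$. Let $a\in R_\frm^n$ be unimodular, and let
$j$ be the least index with $y_j\notin\frm$. In $\sum_ia_i^qg_i$, the
terms with $l<j$ lie in $\frm^{[q]}R_\frm\subseteq W_{re_0}$. The other
terms add up to $s^{\rho^{j-1}}$, where
\[
s=b^\rho+\sum_{i=1}^n\big((y_ja_i)^{\rho^{r-j}}\big)^{\rho}x_j^i,
\qquad
b=\sum_{l>j}\sum_{i=1}^n(y_la_i)^{\rho^{r-j}}x_l^{i\rho^{l-j-1}}.
\]
One of the $y_ja_i$ is a unit and $(1,x_j,\ldots,x_j^n)$ is $e_0$-pure
at $\frm$, so $s\notin W_{e_0}$. By Lemma~\ref{local}, the element
$s^{\rho^{j-1}}$ is not in $W_{je_0}$, hence not in $W_{re_0}$.
Therefore $\sum_ia_i^qg_i\notin W_{re_0}$, as required.
\end{proof}

The necessity of strong $F$-regularity in Theorem~\ref{thm1} refers to
the big test ideal. We do not know the answer to the following question.

\begin{quest}
Is every ideal in an excellent weakly $F$-regular ring of the form
$\tfg(f^c)$?
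\end{quest}

\section{The test ideals of an $F$-finite reduced ring}

In this section $R$ is $F$-finite and $d$ is a fixed test element. Now
$F^e_*R$ may have no free summands, but we can still separate elements
up to the factor $d$. Linear algebra of the same kind underlies the
interpolation argument in \cite{Aj}.

\begin{lem}\label{separate}
Suppose that no direct factor of $R$ is a field. For every $n$, there
are $g_1,\ldots,g_n\in R$ such that for all $e\gg0$ we can find
$\theta_1,\ldots,\theta_n\in\CC_e$ with
$\theta_i(dg_j)=\delta_{ij}d$.
\end{lem}

\begin{proof}
Write the total ring of fractions of $R$ as a product of fields
$K=\prod_lK_l$. Each $K_l$ is the fraction field of a Noetherian domain
of positive dimension. It thus has a nontrivial discrete valuation, and
is not perfect. If $q_0=p^{e_0}\geq n$, then $[K_l:K_l^{q_0}]\geq n$.
Choose $g_1,\ldots,g_n\in K$ whose images in each $K_l$ are linearly
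independent over $K_l^{q_0}$. After clearing denominators, we may assume
that $g_j\in R$.

The $dg_j$ are independent in the same sense, so there are $K$-linear
maps $\lambda_i\colon F^{e_0}_*K\to K$ with
$\lambda_i(dg_j)=\delta_{ij}$. Since $R$ is $F$-finite, there is
$b\in R^\circ$ such that every $b\lambda_i$ restricts to an element of
$\CC_{e_0}$. For $e\gg0$, choose $\theta\in\CC_{e-e_0}$ with
$\theta(b)=d$, and put $\theta_i=\theta\circ(b\lambda_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
1) The assertion is compatible with finite products, and it is clear for
fields, with any exponent. We may therefore assume that no factor of $R$
is a field. Note that each $I^{\langle e\rangle}$ is an ideal, and that
by \eqref{root},
\begin{equation}\label{frob}
h\in I^{\langle e\rangle}\quad\text{implies}\quad
h^{p^k}\in I^{\langle e+k\rangle}.
\end{equation}

Suppose first that $\tau(\fra^t)\subseteq I$. By \eqref{formula}, we
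have $d\,\fra^{\lceil tp^e\rceil}\subseteq I^{\langle e\rangle}$ for all
$e$. Lemma~\ref{basic} with $b=d^2$ now gives
$\tau(\fra^t)\subseteq I^\flat$. Hence $I^\flat$ contains every test
ideal contained in $I$.

Next, we claim that $I^\flat=\CC_m(dI^{\langle m\rangle})$ for $m\gg0$.
The ideal $I^\flat$ has finitely many generators $\phi(dh)$, with
$\phi\in\CC_i$ and $h\in I^{\langle i\rangle}$. For $k\gg0$ there is
$\theta\in\CC_k$ with $\theta(d)=d$, and then
$\phi(dh)=\phi\theta(dh^{p^k})$. The claim follows from \eqref{frob}.

Fix such an $m$, and let $h_1,\ldots,h_n$ generate
$I^{\langle m\rangle}$. Take $g_j$, $e$ and $\theta_i$ as in
Lemma~\ref{separate}, and put
\[
f=\sum_{j=1}^nh_j^{p^e}g_j.
\]
We have $\theta_i(df)=dh_i$ for every $i$, and
$f\in I^{\langle m+e\rangle}$ by \eqref{frob}. Using Lemma~\ref{basic},
we obtain
\[
I^\flat=\sum_i\CC_m(dh_i)\subseteq\CC_{m+e}(df)\subseteq
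\tau(f^{1/p^{m+e}})\subseteq\CC_{m+e}(f)\subseteq I.
\]
Thus $\tau(f^{1/p^{m+e}})$ is a test ideal lying between $I^\flat$ and
$I$. By the first step it equals $I^\flat$.

2) If $h\in I^{\langle e\rangle}$ and $\phi\in\CC_e$, then the map
$r\mapsto\phi(hr)$ has image in $I$, so $\phi(dh)\in I_*$. Hence
$I^\flat\subseteq I_*$ in any $F$-finite ring.

For the converse, let $R$ act on $\CC_e$ by premultiplication. This
makes $\CC_e$ a finitely generated module, and $I^{\langle e\rangle}$ is
the annihilator of $\CC_e/\Hom_R(F^e_*R,I)$. It follows that $I^\flat$,
like $I_*$, commutes with localization, so we may assume that $R$ is
local. If $R$ is Gorenstein, then each $\CC_e$ is cyclic. If $R$ is
normal, then duality gives $\CC_e\simeq R((1-q)K_R)$. When $K_R$ is
$\bbQ$-Cartier, these rank one modules fall into finitely many
isomorphism classes. In both cases there are $c\in R^\circ$, independent
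of $e$, and maps $\Phi_e\in\CC_e$ with the following property: for every
$\phi\in\CC_e$ there is $s_\phi\in R$ such that
\[
\phi(cr)=\Phi_e(s_\phi r)\quad\text{for all }r\in R.
\]
Let $\psi\in\CC_e$ have image in $I$. For every $\phi\in\CC_e$ we have
\[
\phi(cs_\psi)=\Phi_e(s_\phi s_\psi)=\psi(cs_\phi)\in I,
\]
so that $cs_\psi\in I^{\langle e\rangle}$. Therefore
$\psi(c^2d)=\Phi_e(d\cdot cs_\psi)\in I^\flat$. Since $c^2d$ is a test
element, the elements $\psi(c^2d)$ generate $I_*$. We conclude that
$I_*\subseteq I^\flat$.
\end{proof}

\begin{cor}
A sum of test ideals is a test ideal, and so is the product of a test
ideal with an arbitrary ideal. For every ideal $I$ we have
\[
I\cdot\tau(R)\subseteq I^\flat\subseteq I\cap\tau(R).
\]
\end{cor}

\begin{proof}
If $I$ is a sum of test ideals, then $I^\flat$ contains each summand,
hence $I^\flat=I$. For any ideals $I$ and $J$ we have
$J^{[q]}I^{\langle e\rangle}\subseteq(JI)^{\langle e\rangle}$, and thus
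$JI^\flat\subseteq(JI)^\flat$. This gives the assertion on products. It
also gives the last assertion, since $R^\flat=\tau(R)$.
\end{proof}

The second part of Theorem~\ref{thm1} extends as well. If
$I=\tau(\frb^t)$, then $I$ agrees with $\tau(R)$ away from $V(\frb)$, so
the set $V(\frb)$ obtained below is as small as possible.

\begin{prop}
Let $I$ be a test ideal that meets $R^\circ$, and let $J=I:\tau(R)$.
Then $I=\tau(\frb^t)$ for some $t>0$ and some ideal $\frb$ with
$\sqrt\frb=\sqrt J$.
\end{prop}

\begin{proof}
Write $I=\tau(f^{1/q})$. Since $I$ meets $R^\circ$, we have
$f\in R^\circ$. By \eqref{formula}, we have
$f\tau(R)=\tau(f^1)\subseteq I$, so $f\in J$. Lemma~\ref{basic} with
$b=df$ shows that $I\subseteq\tau(f^t)$ for $t=1/q+1/q'$, where $q'$ is
a large power of $p$. If $J$ has $n$ generators, put
$\frb=(f)+J^{nq'}$. Then $\sqrt\frb=\sqrt J$ and
$I\subseteq\tau(\frb^t)$. For $Q=p^k\gg0$ we have
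$\frb^{tQ}\subseteq(f^{Q/q})+J^{[Q]}$. By Lemma~\ref{basic},
\[
\tau(\frb^t)\subseteq\CC_k(df^{Q/q})+J\cdot\CC_k(d)
\subseteq I+J\tau(R)=I.\qedhere
\]
\end{proof}

\section{Test ideals and tight interiors}

In the local case, the duality between tight interior and tight closure
\cite{ES} turns Theorem~\ref{thm2} into a more familiar criterion.

\begin{cor}
Let $(R,\frm)$ be an $F$-finite local ring that is Gorenstein, or normal
and $\bbQ$-Gorenstein, and let $E$ be the injective hull of $R/\frm$.
\begin{enumerate}
\item[1)] An ideal $I$ is a test ideal if and only if $(0:_EI)$ is
tightly closed in $E$.
\item[2)] If $R$ is Gorenstein, $I$ is $\frm$-primary, and
$\frq\subseteq\frm I$ is generated by a system of parameters, then $I$
is a test ideal if and only if $\frq:I$ is tightly closed.
\end{enumerate}
\end{cor}

\begin{proof}
Put $N=(0:_EI)$, so that the Matlis dual of $I$ is $M=E/N$. The dual of
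the map $\Hom_R(F^e_*R,I)\to I$, $\psi\mapsto\psi(d)$, is the map
$M\to M\otimes F^e_*R$, $\eta\mapsto\eta\otimes d$. As $d$ is a test
element, the intersection of the kernels of the latter maps is $0^*_M$.
Hence $I_*=I$ if and only if $0^*_M=0$, which gives 1).

For 2), identify $(0:_E\frq)$ with $R/\frq$, and $N$ with
$(\frq:I)/\frq$. Since $R$ is Cohen--Macaulay and $E$ is its top local
cohomology module, the inclusion $R/\frq\subseteq E$ stays injective
after tensoring with $F^e_*R$. Therefore the tight closure of $N$ in
$R/\frq$ is $N^*_E\cap(0:_E\frq)$. If $N^*_E\neq N$, then there is
$\eta\in N^*_E\smallsetminus N$ with $\frm\eta\subseteq N$, and this
element is killed by $\frq$. Thus $N$ is tightly closed in $E$ if and
only if it is tightly closed in $R/\frq$.
\end{proof}

\begin{remark}\label{ajit}
Let $I$ be a nonzero ideal in a normal $F$-finite domain $R$. The maps
of positive degree with image in $I$, together with $\CC_0=R$, form a
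Cartier algebra. Its smallest nonzero stable ideal is $I_*$, as one sees
from the definition of a test element. By \cite[Corollary~1.2]{Aj}, it
follows that $I_*=\tau(R,\Delta)$ for an effective $\bbQ$-divisor
$\Delta$ such that $K_R+\Delta$ is $\bbQ$-Cartier. If $R$ is local and
$\bbQ$-Gorenstein, then $\Delta$ is a rational multiple of a principal
divisor. The next example shows that in general $I_*$ is not of the form
$\tau(\fra^t)$.
\end{remark}

\begin{exam}\label{segre}
Let $k$ be an algebraically closed field of characteristic
$p\equiv1\pmod3$, and let $A=k[x,y,z]/(x^3+y^3+z^3)$. Consider the Segre
product
\[
R=\bigoplus_{n\geq0}A_n\otimes k[u,v]_n\subseteq A[u,v],
\]
and its height one prime $P=R\cap uA[u,v]$. The ring $R$ is normal, and
we have
\[
P^\flat\subseteq R_{\geq2},\qquad xu\in P_*.
\]
In particular, $P_*$ is its own tight interior but is not a test ideal.
\end{exam}

\begin{proof}
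The ring $R$ is the section ring of $V=C\times\bbP^1$ with respect to
$H=\OO_C(1)\boxtimes\OO(1)$, where $C$ is the elliptic curve
$\operatorname{Proj}A$. Choose $m>0$ such that $x^m$ is a test element
of $A$ and $d=(xu)^m$ is a test element of $R$.

By duality, the module $\CC_e$ is the direct sum of the spaces
$H^0(V,\omega_V^{1-q}\otimes H^n)$, the summand of index $n$ consisting
of the maps that take each $R_j$ into $R_{(j+n)/q}$. Restricting to the
curves $C\times\{{\rm pt}\}$ shows that this summand is zero for $n<0$.
Hence $\CC_e(R_{>q})\subseteq R_{\geq2}$. If
$h\in P^{\langle e\rangle}$, then $h\in P^qR_P$, because $R_P$ is a
discrete valuation ring. Thus $u^q$ divides $h$ in $A[u,v]$, and
$h\in R_{\geq q}$. We deduce that $P^\flat\subseteq R_{\geq2}$.

The ring $A$ is $F$-split by Fedder's criterion \cite{Fe}, so $\tau(A)$
is radical. As $A$ has an isolated singularity, we get $x\in\tau(A)$.
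Since $A$ is Gorenstein with $a$-invariant zero, $\Hom_A(F^e_*A,A)$ is
generated under premultiplication by a map $\alpha$ that takes $A_{qj}$
into $A_j$ and kills the other graded pieces. By Lemma~\ref{basic}, for
$q\gg0$ there is $a\in A_{q-m}$ with $\alpha(x^ma)=x$. Let
$\beta\colon F^e_*k[u,v]\to k[u,v]$ be the linear map that takes
$u^{q-1}v$ to $u$ and kills the other monomials $u^iv^j$ with $i,j<q$.
Then $\alpha\otimes\beta$ maps $R$ into $P$, and
\[
(\alpha\otimes\beta)(d\cdot au^{q-1-m}v)
=\alpha(x^ma)\,\beta(u^{q-1}v)=xu.
\]
Since $au^{q-1-m}v\in R$, this shows that $xu\in P_*$.
\end{proof}

\section{Test ideals at the $F$-pure threshold}

We keep the notation of Theorem~\ref{thm3}. Let $x_1,\ldots,x_s$ be a
regular system of parameters, and put $X=x_1\cdots x_s$. Recall that
$\frm^{[p]}:\frm=\frm^{[p]}+(X^{p-1})$, and that by Fedder's criterion
\cite{Fe}, $R/(z)$ is $F$-pure if and only if
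$z^{p-1}\notin\frm^{[p]}$. The main point is the following more precise
statement. It requires no assumption on the size of the residue field.

\begin{prop}\label{threshold}
Let $I=(z_1,\ldots,z_n)\subseteq\frm$ satisfy
$I^{p-1}\not\subseteq\frm^{[p]}$. There is $\lambda\in\bbF_p^n$ such
that $(\sum_i\lambda_iz_i)^{p-1}\notin\frm^{[p]}$, and such that for
every $q=p^e>n$, the element
\[
f=\sum_{i=1}^n z_i^q\,(\lambda_i+x_1^i)
\]
satisfies $\fpt(f)=1/q$ and $\tau(f^{1/q})=I$.
\end{prop}

\begin{proof}
Let $j\geq0$ be the largest integer with
$\frm^jI^{p-1}\not\subseteq\frm^{[p]}$, and choose $w\in\frm^j$ with
$wI^{p-1}\not\subseteq\frm^{[p]}$. By maximality,
$wI^{p-1}\subseteq\frm^{[p]}:\frm$. Hence for every multi-index $\alpha$
with $|\alpha|=p-1$ we can write
\[
wz^\alpha\equiv c_\alpha X^{p-1}\pmod{\frm^{[p]}},
\]
and at least one $c_\alpha$ is a unit. The multinomial coefficients
$\binom{p-1}{\alpha}$ are nonzero modulo $p$, so
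\[
G(T)=\sum_{|\alpha|=p-1}\binom{p-1}{\alpha}\,\overline{c}_\alpha\,
T^\alpha\in(R/\frm)[T_1,\ldots,T_n]
\]
is a nonzero polynomial. It has degree less than $p$ in each variable,
so there is $\lambda\in\bbF_p^n$ with $G(\lambda)\neq0$. Modulo
$\frm^{[p]}$, the element $w(\sum\lambda_iz_i)^{p-1}$ is then a unit
times $X^{p-1}$. This gives the first assertion.

Put $g_i=\lambda_i+x_1^i$. Since $R$ is regular, we have
$W_e=\frm^{[q]}$, so $(1,x_1,\ldots,x_1^n)$ is $e$-pure by
Lemma~\ref{local}. The identity
\[
\sum_ia_i^qg_i=\Big(\sum_i\lambda_ia_i\Big)^q+\sum_ia_i^qx_1^i
\]
shows that $g$ is $e$-pure too. Proposition~\ref{precise} now gives
$\tau(f^{1/q})=I$. In particular, $\fpt(f)\leq1/q$.

For the opposite inequality, put $v=w^qf^{p-1}$. We have
\[
v=\sum_\alpha\binom{p-1}{\alpha}(wz^\alpha)^qg^\alpha
\equiv\varepsilon X^{q(p-1)}\pmod{\frm^{[pq]}},
\]
where $\varepsilon=\sum_\alpha\binom{p-1}{\alpha}c_\alpha^qg^\alpha$.
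The residue of $\varepsilon$ is $G(\lambda)^q$, so $\varepsilon$ is a
unit. Let $v_k=v^{1+p+\cdots+p^{k-1}}$. We claim that for every $k\geq1$
there is a unit $\varepsilon_k$ with
\[
v_k\equiv\varepsilon_kX^{q(p^k-1)}\pmod{\frm^{[qp^k]}}.
\]
We have just proved this for $k=1$. If it holds for $k$, then
$v_k^p\equiv\varepsilon_k^pX^{qp(p^k-1)}$ modulo $\frm^{[qp^{k+1}]}$.
Since
\[
v_{k+1}=v\cdot v_k^p\quad\text{and}\quad
\frm^{[pq]}X^{qp(p^k-1)}\subseteq\frm^{[qp^{k+1}]},
\]
it holds for $k+1$, with $\varepsilon_{k+1}=\varepsilon\varepsilon_k^p$.

It follows that $v_k\notin\frm^{[qp^k]}$. As $f^{p^k-1}$ divides $v_k$,
we get $\nu_f(qp^k)\geq p^k-1$ for all $k$. By \eqref{fpt}, we conclude
that $\fpt(f)\geq1/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Proposition~\ref{threshold} shows that iii) implies both i) and iv).
Fedder's criterion shows that iv) implies iii), and i) trivially implies
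ii). It remains to deduce iii) from ii).

Let $c=\fpt(\fra)$, which is positive, and suppose that
$I=\tau(\fra^c)$. Then $\fra^{\lceil cq\rceil}\subseteq I^{[q]}$ for all
$q$. If $I^{p-1}\subseteq\frm^{[p]}$, then
\[
\fra^{(p-1)\lceil cq\rceil}\subseteq(I^{p-1})^{[q]}\subseteq\frm^{[pq]},
\]
hence $\nu_\fra(pq)<(p-1)\lceil cq\rceil$. Dividing by $pq$ and using
\eqref{fpt}, we obtain $c\leq c(p-1)/p$, a contradiction.
\end{proof}

\begin{exam}
A power $\frm^r$ with $r\geq1$ occurs as $\tau(f^{\fpt(f)})$ if and only
if $r\leq\dim R$. In $\bbF_p[[x,y,z]]$, the ideal $(x^2,y^2)$ occurs if
and only if $p$ is odd, and the ideal $(x^3,y^3,z^3)$ occurs if and only
if $p\equiv1\pmod3$.
\end{exam}

\end{document}
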